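\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}
\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\ff{\mathbb{F}}
\def\TT{\mathbb{T}}
\def\mm{\mathcal{M}}
\def\ww{\mathcal{W}}
\def\xx{\mathcal{X}}
\def\ee{\mathrm{e}}
\def\Wr{\mathrm{Wr}}
\def\Nm{\mathrm{Nm}}
\def\Pic{\mathrm{Pic}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand*\isom{\xrightarrow{\sim}}

\numberwithin{equation}{section}

\begin{document}

\title[Arakelov-Green function at Weierstrass points]{The Arakelov-Green function at the Weierstrass points of an arbitrary Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend de Jong's formula for the Arakelov-Green function at the Weierstrass points of a hyperelliptic Riemann surface to all compact Riemann surfaces of genus at least two and, from genus three on, to Weierstrass points of every order. We also determine the mean value and the asymptotic behaviour of the energy of the Weierstrass points of a line bundle.
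\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g \geq 2$, with Arakelov-Green function $G$ and Faltings delta-invariant $\delta(X)$. For hyperelliptic $X$, de Jong \cite[Theorem 8.2]{dj} expressed the product of the values $G(W,W')$ over all pairs of distinct Weierstrass points in terms of $\delta(X)$ and the modular discriminant. The case $g=2$ is due to Bost \cite{bo}. Our aim is to remove the hypothesis that $X$ is hyperelliptic, and to allow Weierstrass points of any order $m$, that is, the zeros of the Wronskian of $H^0(X,\omega^{\otimes m})$.

Put
\[ n=h^0(\omega^{\otimes m}) \, , \qquad k=mn+n(n-1)/2 \, , \qquad N=(2g-2)k \, , \]
so that there are $N$ such points, counted with weights. When all weights are $1$, our main result (Theorem \ref{main}) reads
\[ \prod_{(W,W')} G(W,W') = n^N \cdot \left( (2\pi)^{-4g} \ee^{\delta(X)} \right)^{k(k+1)} \cdot R_m(X)^{(2g-2)(2k+1)} \cdot \|\Phi_{g,m}\|(X) \, . \]
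Here $R_m(X)^{-1}$ is the geometric mean of the norm of the Wronskian. The form $\Phi_{g,m}$ is a modular form on the moduli stack of curves over $\zz$. It is determined up to sign by its divisor and by the condition that no prime divides it. The theorem allows arbitrary weights, and so applies to every $X$. We exclude only $g=2$, $m \geq 2$, where the discriminant of the Weierstrass divisor vanishes identically.

The factor $n^N$ takes the place of the power of $2$ computed in \cite{dj}. To show that it is the exact constant we must control the Weierstrass points of a general curve in every characteristic, which we do in Section \ref{general}. In Section \ref{hyper} we deduce de Jong's formula from ours. There $R_1(X)$ can be eliminated, and we prove that for general curves of genus $g \geq 3$ it cannot.

The best results so far on these special values are those of \cite{djspecial}, again for hyperelliptic $X$. That paper reduces each single value $G(W,W')$ to the full product, and proves that
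\begin{equation} \label{hypenergy}
\frac{1}{2g+2} \sum_{(W,W')} \log G(W,W') = \log 2 + \frac{\varphi(X)}{2g} \, ,
\end{equation}
where $\varphi$ is the invariant of Kawazumi \cite{ka} and Zhang \cite{zh}. The left hand side is called the energy. For general $X$ there are formulas for $G(P,Q)$ in terms of values and integrals of theta functions \cite{bo}, \cite{djinv}, \cite{wi}, but these do not relate the product over Weierstrass points to a discriminant or to $\varphi$.

In the second half of the paper we extend (\ref{hypenergy}) as well. For every $X$, the energy of the Weierstrass points of a line bundle of degree $g-1+n$ has mean value exactly
\[ \log n + \frac{\varphi(X)}{2g} \]
on the Picard variety (Theorem \ref{mean}). Every individual line bundle has this energy up to $O(n^{-c})$, provided extremely small values of $G$ are truncated (Theorem \ref{asymp}). For the bundles $\omega^{\otimes m}$ in genus $g \geq 3$ the truncation can be dropped for almost all $X$, but not for all $X$ (Theorem \ref{almostall}). These statements refine the equidistribution theorem of Mumford and Neeman \cite{ne}. Weierstrass points of high order were used earlier in Arakelov theory by Burnol \cite{bu}.

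\section{Weierstrass points of a general curve} \label{general}

Until the end of Section \ref{green} we fix $g \geq 2$ and $m \geq 1$, with $m=1$ if $g=2$. Thus $n=g$ for $m=1$, and $n=(2m-1)(g-1)$ otherwise. We write $K$ for a canonical divisor. Call a smooth proper curve over an algebraically closed field \emph{$m$-general} if at each point the vanishing orders of the sections of $\omega^{\otimes m}$ are either $0,1,\ldots,n-1$ or $0,1,\ldots,n-2,n$. Equivalently, for all points $P$,
\begin{equation} \label{mgeneral}
h^0(mK-(n-1)P)=1 \quad \textrm{and} \quad h^0(mK-(n+1)P)=0 \, .
\end{equation}

\begin{proposition} \label{exists}
In every characteristic $p>0$ there is an $m$-general curve of genus $g$.
\end{proposition}

For characteristic zero compare \cite{lax} and \cite{cf}, and for Weierstrass points in characteristic $p$ see \cite{nep}. For $m=1$ we adapt the classical tangent space argument, cf.\ \cite{di}. For $m \geq 2$ we specialise to a graph.

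\begin{proof}[Proof for $m=1$]
By Riemann-Roch, (\ref{mgeneral}) fails exactly when $h^0((g-1)P) \geq 2$ or $h^0((g+1)P) \geq 3$. Let $Z$ be a reduced irreducible component of this locus in $\mm_{g,1} \otimes \overline{\ff}_p$. It suffices to show that $Z$ has codimension at least $2$.

Let $(X,P)$ be a general point of $Z$, and let $v \in H^1(X,T_X(-P))$ be tangent to $Z$. The numbers $h^0(jP)$ are constant on $Z$ near $(X,P)$, so every $f \in H^0(O_X(jP))$ extends along $v$. The obstruction to this is the class of $v(f)$ in $H^1(O_X(jP))$. By Serre duality, $v$ is therefore annihilated by $\alpha \, df \in H^0(\omega^{\otimes 2}(P))$ for all $\alpha \in H^0(\omega(-jP))$.

Let $d$ be the least positive pole order of a function regular outside $P$. If $d \leq g-1$, take $f$ with pole order $j=d$. It is not a $p$-th power, so $df \neq 0$, and we get $h^0(K-dP)=g-d+1 \geq 2$ independent conditions on $v$. Otherwise $d=g$ and $h^0((g+1)P)=3$. As $(g+1)/p<g$, no non-constant element of $H^0(O_X((g+1)P))$ is a $p$-th power. The differentials of these functions thus span a plane. Since $h^0(K-(g+1)P)=1$, we again get two conditions.
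\end{proof}

\begin{proof}[Proof for $m \geq 2$]
Now $g \geq 3$, and (\ref{mgeneral}) says that neither of the classes $mK-(n+1)P$ and $(1-m)K+(n-1)P$ is effective. Both have degree $g-2$. So we need a curve without any relation
\begin{equation} \label{relation}
lK \sim aP+Q_1+\cdots+Q_{g-2} \, , \qquad l \in \{m,1-m\} \, , \ a \in \zz \, .
\end{equation}
Note that $l \geq 2$ or $l \leq -1$.

Put $C=2gm$. Let $\Gamma$ be the wheel with rim vertices $v_1,\ldots,v_g$, in which the spoke from the hub to $v_i$ has length $\ell_i=C^i$ and each of the $g$ rim edges has length $C^{g+2}$. By \cite[Appendix B]{ba} there is a totally degenerate curve of genus $g$ over $\overline{\ff}_p((t))$ with reduction graph $\Gamma$. Specialisation of divisors from its geometric generic fiber to $\Gamma$ respects linear equivalence, and sends the canonical class to that of $K_\Gamma=\sum_v (\mathrm{val}(v)-2)v$, see \cite{ba}.

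A relation (\ref{relation}) thus gives points $P,Q_1,\ldots,Q_{g-2}$ of $\Gamma$ and a continuous piecewise linear function $f$ with integer slopes, such that at each point the sum of the outgoing slopes is the coefficient of $aP+\sum Q_j-lK_\Gamma$. We call these $g-1$ points, counted with repetition, the \emph{marks}. Let $S_i$ be the $i$-th spoke, with $v_i$ included and the hub excluded.

Normalise $f$ to vanish at the hub. Its slopes are bounded by the degree of the positive part of its divisor, which is less than $C$. So $|f(v_i)|<C^{g+1}$, and the mean slope on a rim edge lies strictly between $-1$ and $1$. Call a rim edge \emph{empty} if its interior contains no mark. On such an edge $f$ is constant. More generally, if $P$ is not in the interior of a rim edge, then $f$ is convex on it. The two slopes pointing into the edge from its ends are then $\leq 0$, and minus their sum is the number of marks in its interior.

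Suppose first that all rim edges are empty, so that $f$ has a constant value $h$ on the rim. If $S_i$ has no mark then $h=l\ell_i$. Hence exactly one $S_i$ has no mark, and each of the others has exactly one. As $g \geq 3$, some $S_j$ is marked by one of the $Q$'s, and then $l-1 \leq h/\ell_j \leq l$. This gives $1/2 \leq \ell_i/\ell_j \leq 2$, which is false.

So some rim edge is not empty. Set aside one mark in each non-empty rim edge. We will find $s$ further marks for each maximal arc of $s \geq 1$ empty edges, using no mark twice. That makes $g$ marks, a contradiction. Let $h$ be the value of $f$ on such an arc, which has $s+1$ vertices.

If $h \neq 0$, an unmarked spoke $S_i$ at the arc gives $\ell_i \leq |h|<C\ell_i$. This holds for at most one $i$, so $s$ of these spokes are marked.

If $h=0$ and $S_i$ is an unmarked spoke at the arc, then $f=0$ on $S_i$. So $v_i$ is an end of the arc, and $f$ enters the adjacent non-empty edge with slope $-l$. If $P$ is not inside that edge, then $l \geq 2$ and the edge contains at least two marks for each end of this kind. It therefore has a spare mark for $v_i$. Thus each vertex of the arc supplies a mark, except possibly an end adjacent to an edge with $P$ inside. We are done unless both ends are adjacent to that edge, in which case $s=g-1$. Consider then one of the $g-2$ inner vertices $v_i$ of the arc. On its spoke $f$ is convex and vanishes at both ends, and its slopes towards the hub lie between $-l$ and $-l+q_i$, where $q_i$ is the number of marks on $S_i$. Hence $q_i \geq l \geq 2$. These spokes supply $2(g-2) \geq g-1$ marks.
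\end{proof}

\section{The discriminant of the Weierstrass scheme}

Let $p:\xx \to \mm_g$ be the universal curve over the moduli stack over $\zz$, and put $\lambda=\det p_*\omega$ and $b=6m^2-6m+1$. We use Mumford's isomorphisms \cite{mu}, \cite{de}
\[ \lambda^{\otimes b} \isom \det p_*\omega^{\otimes m} \, , \qquad \lambda^{\otimes 12} \isom \langle \omega,\omega \rangle \, , \]
where $\langle \, , \rangle$ is the Deligne bracket. They are unique up to sign, since the units on $\mm_g \otimes \cc$ are constant. Recall that a section of a line bundle $M$ which cuts out a relative Cartier divisor $D$ induces $\langle M,A \rangle \cong \Nm_D(A|_D)$ for every line bundle $A$.

Let $z$ be a local coordinate on the fibers, let $D^{(j)}=\frac{1}{j!}(d/dz)^j$ be the Hasse derivatives, and let $f_i \, dz^m$, $1 \leq i \leq n$, be a local basis of $p_*\omega^{\otimes m}$. The determinants $\det (D^{(j)}f_i)_{0 \leq j<n}$ define the Wronskian, a section $\Wr$ of
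\[ M=\omega^{\otimes k} \otimes p^*\lambda^{\otimes -b} \, . \]
Let $U \subset \mm_g$ be the open substack of curves on which $\Wr$ is not identically zero. It contains $\mm_g \otimes \qq$. Over $U$ the zero scheme $\ww$ of $\Wr$ is finite and flat of degree $N$. The derivative $d\Wr$ is a section of $(M \otimes \omega)|_\ww$. Its norm $\Xi$ is a section of $\langle M,M \otimes \omega \rangle$, which cuts out the discriminant of $\ww/U$. Bilinearity and Mumford's isomorphism give
\begin{equation} \label{mumford}
\lambda^{\otimes r} \isom \langle \omega,\omega \rangle^{\otimes k(k+1)} \otimes \lambda^{\otimes -(2g-2)(2k+1)b} \isom \langle M,M \otimes \omega \rangle \, ,
\end{equation}
where $r=12k(k+1)-(2g-2)(2k+1)b$.

\begin{theorem} \label{Phi}
Up to sign there is a unique section $\Phi_{g,m}$ of $\lambda^{\otimes r}$ on $\mm_g$ which is not divisible by any prime, and whose divisor on $\mm_g \otimes \cc$ is the discriminant of $\ww$. The isomorphism (\ref{mumford}) maps $n^N\Phi_{g,m}$ to $\pm\Xi$.
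\end{theorem}

\begin{proof}
Let $\Wr^+$ be the determinant of the $D^{(j)}f_i$ with $j=0,\ldots,n-2,n$. From $D^{(1)}D^{(j)}=(j+1)D^{(j+1)}$ we get $D^{(1)}\Wr=n\Wr^+$. As $\ww$ is flat over $\zz$, the local expressions $\Wr^+$ glue to a section of $(M \otimes \omega)|_\ww$. Let $\Phi_{g,m}$ be the section of $\lambda^{\otimes r}$ over $U$ corresponding to its norm. Then $n^N\Phi_{g,m}$ maps to $\Xi$.

Let $X$ be an $m$-general curve in positive characteristic. At a zero of $\Wr$ the vanishing orders are $0,\ldots,n-2,n$. In a basis adapted to these orders, $\Wr^+$ is the product of the leading coefficients. So it is a well-defined non-zero element of the fiber of $M \otimes \omega$. If $\Wr$ vanished identically on $X$, then $\Wr^+$ would trivialise a line bundle of positive degree. Hence $X$ lies in $U$, and $\Phi_{g,m}(X) \neq 0$.

The stack $\mm_g$ is smooth over $\zz$ with irreducible fibers. By Proposition \ref{exists} the complement of $U$ has codimension at least $2$. So $\Phi_{g,m}$ extends to $\mm_g$, and it is non-zero modulo every prime. Any other section with the stated properties is a rational multiple of it, and the multiple must be $\pm 1$.
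\end{proof}

For $m=1$ the divisor of $\Phi_{g,m}$ is the one studied by Cukierman \cite{cu}.

\begin{example} \label{quartic}
Let $g=3$ and $m=1$, so that $k=6$, $N=24$ and $r=452$. For a smooth plane quartic $F=0$ let $\xi_F$ be the wedge product of the three standard residue differentials. Then $\Phi_{3,1}/\xi_F^{\otimes 452}$ is a regular function of smooth $F$, homogeneous of degree $1356$ and not divisible by any prime. Over $\cc$ it vanishes exactly on the quartics with a hyperflex, and the local model $y=x^4+tx^2$ shows that it does so to order one. This hypersurface is cut out by the undulation invariant $I_{60}$ of degree $60$, see \cite{sa}. Normalise $I_{60}$ and the discriminant $\mathrm{Disc}$, of degree $27$, to be primitive over $\zz$. Comparing degrees gives
\[ \Phi_{3,1}=\pm I_{60}(F) \cdot \mathrm{Disc}(F)^{48} \cdot \xi_F^{\otimes 452} \, . \]
\end{example}

\section{The Arakelov-Green function at Weierstrass points} \label{green}

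We recall some notions from \cite{ar} and \cite{fa}. Let $X$ be a compact Riemann surface of genus $g$. The inner product $\frac{i}{2}\int_X \alpha \wedge \overline{\beta}$ on $H^0(X,\omega)$ induces the Petersson norm on the powers of $\lambda$. For an orthonormal basis $\alpha_1,\ldots,\alpha_g$ put $\mu=\frac{i}{2g}\sum \alpha_j \wedge \overline{\alpha_j}$. The function $G(P,\cdot)$ is the norm of the canonical section of $O_X(P)$ for the metric with curvature $\mu$ normalised by $\int_X \log G(P,\cdot) \, \mu=0$. The Arakelov metric on $\omega$ is given by $\|dz\|(P)=\lim_{Q \to P}|z(Q)-z(P)|/G(P,Q)$. It is admissible, meaning that its curvature is a multiple of $\mu$.

Deligne brackets of admissible bundles carry natural metrics. By Faltings \cite{fa} and Moret-Bailly \cite{mb}, the isomorphism $\lambda^{\otimes 12} \isom \langle \omega,\omega \rangle$ multiplies norms by $\ee^{\delta'}$, where
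\[ \delta'=\delta(X)-4g\log 2\pi \, . \]

Let $\sum w_iW_i$ be the divisor of $\Wr$ on $X$, with the $W_i$ distinct. Define
\[ \log R_m(X)=-\int_X \log\|\Wr\| \, \mu \, . \]
For $m=1$ this is the invariant $R(X)$ of \cite{djinv}. As $M$ is admissible,
\begin{equation} \label{normWr}
\|\Wr\|=R_m(X)^{-1}\prod_i G(W_i,\cdot)^{w_i} \, .
\end{equation}
Consequently, for an admissible bundle $A$ and vectors $t_i$ in its fibers at the $W_i$, the element $\bigotimes t_i^{\otimes w_i}$ of $\langle M,A \rangle$ has norm
\begin{equation} \label{normbracket}
R_m(X)^{-\deg A}\prod_i\|t_i\|^{w_i} \, .
\end{equation}

If some $w_i>1$ then $\Phi_{g,m}$ vanishes at $X$, and we use its leading coefficient instead. Choose $\xi$ of norm $1$ in the fiber of $\lambda$, and coordinates $z_i$ centered at $W_i$ such that
\begin{equation} \label{coordinates}
\Wr=(z_i^{w_i}+\textrm{higher order terms}) \, dz_i^k \otimes \xi^{\otimes -b} \, .
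\end{equation}
Take a family $X_t$ over a disc with $X_0=X$ and with only simple Weierstrass points for $t \neq 0$. It exists because $\Phi_{g,m} \neq 0$. Extend the $z_i$ holomorphically to this family. Let $D_i(t)$ be the product of the $z_i(V)-z_i(V')$ over the ordered pairs of distinct Weierstrass points of $X_t$ near $W_i$, and put
\[ \|\Phi_{g,m}\|^*(X)=\lim_{t \to 0}\frac{\|\Phi_{g,m}\|(X_t)}{\prod_i|D_i(t)|} \, . \]
If all weights are $1$ this is just $\|\Phi_{g,m}\|(X)$.

\begin{theorem} \label{main}
Let $X$ be any compact Riemann surface of genus $g \geq 2$, and let $m \geq 1$, with $m=1$ if $g=2$. Let $W_i$ be its Weierstrass points of order $m$, with weights $w_i$, and put $\rho=2g-2+\sum_i w_i/(k+w_i)$. The limit $\|\Phi_{g,m}\|^*(X)$ exists, is positive and is independent of all choices, and
\[ \prod_{i \neq j}G(W_i,W_j)^{w_iw_j\frac{k+1}{k+w_i}}=n^N \left((2\pi)^{-4g}\ee^{\delta(X)}\right)^{k(k+1)} R_m(X)^{(k+1)\rho} \, \|\Phi_{g,m}\|^*(X) \, . \]
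\end{theorem}

\begin{proof}
Extend $\xi$ to a frame of $\lambda$ over the disc. By Weierstrass preparation, near $W_i$ we have $\Wr=u_iq_i \, dz_i^k \otimes \xi^{\otimes -b}$. Here $q_i$ is a monic polynomial in $z_i$ of degree $w_i$, and $u_i$ is a unit with value $1$ at the point $W_i$ of $X_0$. Put $t_i=dz_i^{k+1} \otimes \xi^{\otimes -b}$. On the zero scheme of $q_i$ we have $d\Wr=u_iq_i't_i$, and the norm of $q_i'$ is $D_i(t)$. Hence $\Xi/\prod D_i(t)$ extends holomorphically over $t=0$, with value $\bigotimes t_i^{\otimes w_i}$.

The isomorphism (\ref{mumford}) multiplies norms by $\ee^{k(k+1)\delta'}$. By Theorem \ref{Phi} and (\ref{normbracket}), the limit exists and satisfies
\begin{equation} \label{star}
n^N\ee^{k(k+1)\delta'}\|\Phi_{g,m}\|^*(X)=R_m(X)^{-(2g-2)(k+1)}\prod_i\|dz_i\|(W_i)^{w_i(k+1)} \, .
\end{equation}
Comparing the leading terms of (\ref{normWr}) and (\ref{coordinates}) at $W_i$ gives
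\[ \|dz_i\|(W_i)^{k+w_i}=R_m(X)^{-1}\prod_{j \neq i}G(W_i,W_j)^{w_j} \, . \]
Substituting this in (\ref{star}) proves the formula, and with it the independence of the choices.
\end{proof}

\begin{remark}
For $m=1$ the integral defining $R_1(X)$ can be avoided. In \cite{djinv} it is shown that $R_1(X)=\ee^{-\delta(X)/8}(T(X)\ee^{-\delta(X)/4})^{g^2/(g-1)}$, where $T(X)$ is a finite expression in values of the theta function and its derivatives. When all weights are $1$, for instance, the right hand side in Theorem \ref{main} becomes
\[ g^{g^3-g} \, (2\pi)^{-4gk(k+1)} \, \ee^{-(g+1)(g^3-g-1)\delta(X)/4} \, T(X)^{2g^2(g^2+g+1)} \, \|\Phi_{g,1}\|(X) \, . \]
\end{remark}

\section{The hyperelliptic case} \label{hyper}

In this section $m=1$. Let $X$ be given by $y^2=f(x)=\prod_{i=1}^{2g+2}(x-a_i)$. All weights are equal to $w=g(g-1)/2$, so that $k+w=g^2$ and $\rho=(g-1)(3g+1)/g$. Let $D$ be the discriminant of $f$, and let $\xi_f$ be the wedge product of the $x^jdx/y$, $0 \leq j<g$. By \cite[Proposition 3.1]{dj}, the expression $\Lambda=(2^{-(4g+4)}D)^g\xi_f^{\otimes 8g+4}$ defines a section which trivialises $\lambda^{\otimes 8g+4}$ on the stack of hyperelliptic curves over $\zz$. Put
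\[ \ell=\frac{\log\|\Lambda\|}{8g+4} \, , \qquad E=\sum_{i \neq j}\log G(W_i,W_j)-(2g+2)\log 2 \, . \]

\begin{proposition} \label{hypvalues}
For hyperelliptic $X$ we have
\[ \frac{\log\left(g^N\|\Phi_{g,1}\|^*(X)\right)}{k+1}=\frac{wN}{g^2}\log 2+(12k-\rho)\ell \, , \qquad \log R_1(X)=\ell+\frac{g(2g-1)}{8g+4}E \, . \]
\end{proposition}

\begin{proof}
The first formula is proved by the integrality argument of \cite{dj}. The vanishing orders at $W_i$ are $0,2,\ldots,2g-2$. So the determinant of the Hasse derivatives of these orders is a well-defined non-zero element $t_i$ of the fiber of $A=\omega^{\otimes g^2} \otimes p^*\lambda^{\otimes -1}$. The leading coefficient of $\Wr$ at $W_i$ is $\det\left(\binom{2a}{j}\right)_{0 \leq a,j<g}t_i=2^wt_i$. Through Mumford's isomorphism, $\bigotimes t_i^{\otimes w} \in \langle M,A \rangle$ defines a nowhere vanishing section $\Psi$ of $\lambda^{\otimes g^2(12k-\rho)}$ on the stack of hyperelliptic curves over $\qq$. Units on this stack are constant, see the proof of \cite[Proposition 7.3]{dj}. Hence $\Psi^{\otimes 8g+4}=c\Lambda^{\otimes g^2(12k-\rho)}$ with $c \in \qq^*$.

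Take a smooth hyperelliptic curve $y^2+a(x)y+b(x)=0$ over a discrete valuation ring of mixed characteristic, such that the $W_i$ are sections. The Wronskian of the basis $x^jdx/(2y+a)$ is $(2y+a)^w(dx/(2y+a))^k$. It is non-zero on the special fiber, so $\ww=w\sum W_i$. The $W_i$ reduce to ramification points of the double cover, where the vanishing orders are still $0,2,\ldots,2g-2$. So the $t_i$ are generators, and so is $\Psi$. As the residue characteristic is arbitrary, $c=\pm 1$.

Now (\ref{normbracket}) and (\ref{coordinates}) give
\[ \ee^{kg^2\delta'}\|\Psi\|=R_1(X)^{-g^2(2g-2)} \, 2^{-wN}\prod_i\|dz_i\|(W_i)^{wg^2} \, , \]
and comparison with (\ref{star}) yields the first formula.

For the second, put $v_i=\log\|dy\|(W_i)$. The Wronskian of the $x^jdx/y$ is $y^{-g}dx^k$, with leading term $(2/f'(a_i))^ky^wdy^k$ at $W_i$. By (\ref{normWr}),
\[ k\log|2/f'(a_i)|+g^2v_i=\log\|\xi_f\|-\log R_1(X)+w\sum_{j \neq i}\log G(W_i,W_j) \, . \]
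Next, $|x-a_i|/|x-a_j|$ is a constant multiple of $G(W_i,\cdot)^2/G(W_j,\cdot)^2$. Evaluating the constant at $W_i$ and at $W_j$ gives
\[ 4\log G(W_i,W_j)+2v_i+2v_j=\log|(a_i-a_j)^2f'(a_i)f'(a_j)| \, . \]
Sum the first relation over $i$ and the second over $i \neq j$. Using $\prod|f'(a_i)|=|D|$ and eliminating $\sum v_i$, we obtain the second formula.
\end{proof}

With these values, Theorem \ref{main} becomes
\[ \frac{w^2}{g^2}E=k(\delta'+12\ell)+\rho \, \frac{g(2g-1)}{8g+4}E \, , \]
that is,
\begin{equation} \label{dejong}
\delta'+12\ell=-\frac{2g(g-1)}{(g+1)(2g+1)}E \, .
\end{equation}
This is \cite[Theorem 8.2]{dj}, with the modular discriminant written in terms of $\|\Lambda\|$ as in the proof given there. The next proposition shows that no formula of this simple shape holds for general curves.

\begin{proposition} \label{nogo}
Let $g \geq 3$. There do not exist real numbers $c_1,c_2,c_3$ and a non-zero rational section $F$ of a power of $\lambda$ such that
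\[ \sum_{(W,W')}\log G(W,W')=c_1\delta(X)+c_2\log\|F\|(X)+c_3 \]
on a dense open subset of $\mm_g(\cc)$.
\end{proposition}

\begin{proof}
Suppose they exist. By Theorem \ref{main}, the function $\log\|\Phi_{g,1}\|-c_2\log\|F\|$ is then equal to $-2(g^3-1)\log R_1$ plus an affine function of $\delta$. Both $R_1$ and $\delta$ are continuous on $\mm_g(\cc)$, the former by (\ref{normWr}). Hence $\mathrm{div} \, \Phi_{g,1}=c_2 \, \mathrm{div} \, F$. Since $\lambda$ has infinite order in $\Pic(\mm_g \otimes \cc)$ and $r>0$, this divisor is non-zero, so $c_2=u/v$ is rational. Then $\Phi_{g,1}^v/F^u$ has no zeros or poles. It therefore has weight zero and is constant.

It follows that $\log R_1$ is an affine function of $\delta$ on all of $\mm_g(\cc)$. On the hyperelliptic locus, Proposition \ref{hypvalues} and (\ref{dejong}) give $\log R_1=(1-12q)\ell-q\delta'$ with $q=(2g-1)(g+1)/(8g-8)>1$. So there $\log\|\Lambda\|$ is an affine function of $\delta$.

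Let a hyperelliptic curve acquire a single node $xy=t$, and use \cite{ch} for $\Lambda$ and \cite{we} for $\delta$. If the node cuts off a component of genus $h$, then $\log\|\Lambda\| \sim 4h(g-h)\log|t|$ and $\delta \sim -\frac{4h(g-h)}{g}\log|t|$. If it is non-separating, then $\log\|\Lambda\| \sim g\log|t|$ and $\delta \sim -\frac{4g-1}{3g}\log|t|$. The two ratios $-g$ and $-3g^2/(4g-1)$ differ, a contradiction.
\end{proof}

\section{The energy of the Weierstrass points of a line bundle}

From now on $X$ is any compact Riemann surface of genus $g \geq 2$, and $n$ is any positive integer. Let $L$ be a line bundle of degree $g-1+n$ with $h^0(L)=n$. Its Wronskian has $N=gn^2$ zeros $W_1,\ldots,W_N$, which we now list with multiplicity. Their energy is
\[ \psi(L)=\frac{1}{N}\sum_{i \neq j}\log G(W_i,W_j) \in [-\infty,\infty) \, . \]
The left hand side of (\ref{hypenergy}) is the corresponding average for the hyperelliptic pencil, which has two sections. In genus one the $W_i$ form a coset of the $n$-torsion subgroup, and the energy is $\log n$, see \cite{djspecial}.

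The Kawazumi-Zhang invariant is $\varphi(X)=\int_{X^2}\log G \cdot h^2$, where
\[ h=\mu(P)+\mu(Q)-\frac{i}{2}\sum_j\left(\alpha_j(P) \wedge \overline{\alpha_j}(Q)+\alpha_j(Q) \wedge \overline{\alpha_j}(P)\right) \, , \]
cf.\ \cite[Section 2]{wi}. We give each $\Pic_d(X)$ its Haar measure of mass $1$.

\begin{theorem} \label{mean}
For every $X$ and every $n \geq 1$,
\[ \int_{\Pic_{g-1+n}(X)}\psi(L) \, dL=\log n+\frac{\varphi(X)}{2g} \, . \]
\end{theorem}

The integral that arises for $n=1$, and the device of comparing pullbacks of Haar measure to $X^g$, occur in the work of Wilms \cite[Section 3]{wi}.

\begin{proof}
Let $\vartheta$ be the canonical section of $O(\Theta)$ on $\Pic_{g-1}(X)$, with Faltings' norm $\|\vartheta\|$, and let $H$ be the mean value of $\log\|\vartheta\|$. The Wronskian is the determinant of $H^0(L) \to L|_{nP}$. Hence $\sum W_i$ is the pullback of $\Theta$ along $P \mapsto L-nP$. The curvature form of $O(\Theta)$ pulls back to $N\mu$. Therefore
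\begin{equation} \label{uL}
u_L(P):=\log\|\vartheta\|(L-nP)=I(L)+\sum_j\log G(P,W_j) \, ,
\end{equation}
where $I(L)=\int_Xu_L \, \mu$. By Fubini's theorem $\int I(L) \, dL=H$.

Put $Y=\Pic_{g-1}(X) \times X$. For $(D,P) \in Y$, pull $\vartheta$ back along $Q \mapsto D+P-Q$, and let $J(D,P)$ be the norm of its covariant derivative at $Q=P$. Here we use the Chern connection and the Arakelov metric. The function $J$ is Lipschitz on $Y$. Put $y_i=(L-nW_i,W_i)$. Letting $P \to W_i$ in (\ref{uL}) gives
\begin{equation} \label{onepoint}
\sum_{j \neq i}\log G(W_i,W_j)=\log n+\log J(y_i)-I(L) \, .
\end{equation}

Let $\nu$ be the probability measure $\frac{1}{g!}|\det\alpha_a(P_b)|^2$ on $X^g$, and let $\kappa$ be its image on $Y$ under $(P_1,\ldots,P_g) \mapsto (P_2+\cdots+P_g,P_1)$. On $X^g$ the function $J$ is the norm of a non-zero holomorphic section of a hermitian line bundle. So some negative power of $J$ is $\kappa$-integrable.

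The map $(P_1,\ldots,P_g) \mapsto nP_1+P_2+\cdots+P_g$ pulls Haar measure back to $n^2g! \, \nu$, so it has degree $N(g-1)!$. A finite fiber has at most $(g-1)!$ points above each $y_i$. Hence for general $L$ the $y_i$ are distinct, and there are exactly $(g-1)!$ points above each. Thus for $\kappa$-integrable $F$,
\begin{equation} \label{average}
\int\frac{1}{N}\sum_iF(y_i) \, dL=\int_YF \, d\kappa \, .
\end{equation}
By (\ref{onepoint}) the mean value of $\psi$ is $\log n+\int\log J \, d\kappa-H$.

It remains to evaluate this for $n=1$. Then the Weierstrass points of $P_1+\cdots+P_g$ are the $P_i$, so the mean value is $(g-1)\int\log G(P_1,P_2) \, d\nu$. Put $B=\sum_j\alpha_j(P_1)\overline{\alpha_j}(P_2)$. Expanding the determinant shows that the image of $\nu$ on the first two factors is $(g^2\mu(P_1)\mu(P_2)-|B|^2)/(g(g-1))$. Also $h^2=2\mu(P_1)\mu(P_2)-2|B|^2$. Since $\log G$ has integral zero against $\mu(P_1)\mu(P_2)$, we get
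\begin{equation} \label{constant}
\int_Y\log J \, d\kappa-H=\frac{\varphi(X)}{2g} \, ,
\end{equation}
which completes the proof.
\end{proof}

\section{Line bundles of large degree}

Since Weierstrass points can collide, $\psi$ is not bounded below. We therefore consider
\[ \psi_\tau(L)=\frac{1}{N}\sum_{i \neq j}\log\max(G(W_i,W_j),\tau) \, . \]
In this section $n$ is large, and all constants depend only on $X$.

\begin{theorem} \label{asymp}
For every $X$ there is $c>0$ such that
\[ \psi_\tau(L)=\log n+\frac{\varphi(X)}{2g}+O(n^{-c}) \]
uniformly for all $L$ of degree $g-1+n$ and all $\tau$ with $\exp(-n^c) \leq \tau \leq n^{-2}$. The same asymptotic formula holds for $\max_L\psi(L)$.
\end{theorem}

We need three lemmas. Fix a finite atlas on $X$. Near a point $P$ we use the rescaled coordinate $t=n(z-z(P))$, where $z$ is a chart containing a disc of fixed radius about $P$. Let $A(z) \in \cc^g$ be a local lift of the Abel-Jacobi map. Identify $\vartheta$ with Riemann's theta function, and lift $L-nP$ to a point $v$ in a fixed bounded subset of $\cc^g$. For $|t(Q)| \leq 5$ we have
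\begin{equation} \label{rescaled}
\|\vartheta\|(L-nQ)=|f(t)|\ee^{\phi(t)} \, , \qquad f(t)=\vartheta\left(v-\frac{A(z+\varepsilon t)-A(z)}{\varepsilon}\right) \, ,
\end{equation}
with $z=z(P)$ and $\varepsilon=1/n$. The functions $f$ and $\phi$ and their derivatives are bounded independently of $P$, $L$ and $n$.

\begin{lemma} \label{local}
The $L^2$-norm of $u_L$ is $O(\log n)$. For all $P \in X$ and $0<\tau \leq n^{-2}$,
\[ \sum_j\log\max(G(P,W_j),\tau)=O(\log n \cdot \log(1/\tau)) \, . \]
\end{lemma}

\begin{proof}
Regard $\varepsilon$ in (\ref{rescaled}) as a complex variable, and write $f=\sum f_j(v,z,\varepsilon)t^j$. The $f_j$ are holomorphic, and polynomial in $\varepsilon$. The equations $f_0=\cdots=f_{g^2}=0$ define a closed analytic subset $Z$ of $Y \times \cc$, independent of the charts and lifts.

For $n \geq g$, the vanishing orders $a_0<\cdots<a_{n-1}$ of a bundle of degree $g-1+n$ at any point satisfy $a_i=i$ for $i<n-g$, and $a_i \leq i+g$ for all $i$. So all weights are at most $g^2$, and $Z$ has no point with $\varepsilon=1/n$. By Remmert's theorem the image of $Z$ in $\cc$ is analytic, and hence discrete. Thus $\varepsilon$ vanishes on $Z$ in a neighbourhood of $Y \times \{0\}$. The Nullstellensatz and the compactness of $Y$ give $\max_{j \leq g^2}|f_j| \gg |\varepsilon|^C$ for some $C$ and all small $\varepsilon$. By Cauchy's inequality, $\max_{|t| \leq 1}|f| \gg n^{-C}$.

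Jensen's formula now shows that $f$ has $O(\log n)$ zeros $t_a$ in $|t| \leq 3$. The function $\log|f|-\sum\log|t-t_a|$ is harmonic there. It is bounded above, by the maximum principle on $|t| \leq 4$, and it is at least $-O(\log n)$ at some point of $|t| \leq 1$. By Harnack's inequality,
\[ u_L=\sum_a\log|t-t_a|+O(\log n) \quad \textrm{for} \quad |t| \leq 2 \, . \]
Covering $X$ by $O(n^2)$ such discs gives the first claim, and so $I(L)=O(\log n)$.

If $W$ corresponds to $t_a$, then $\log G(Q,W)=\log|t-t_a|-\log n+O(1)$. By (\ref{uL}), the sum of the $\log G(P,W_j)$ over the $W_j$ outside $|t| \leq 3$ is therefore $O(\log^2n)$. These terms are not truncated. Each of the $O(\log n)$ other terms is $O(\log(1/\tau))$ after truncation.
\end{proof}

For a Lipschitz function $F$ let $\|F\|$ be its supremum norm plus its Lipschitz constant.

\begin{lemma} \label{curve}
There is $0<c_0<1$ such that for all Lipschitz functions $F$ on $Y$,
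\[ \int_XF(L-nP,P) \, \mu(P)=\int_YF(D,P) \, dD \, \mu(P)+O(\|F\|n^{-c_0}) \, . \]
\end{lemma}

\begin{proof}
Choose an origin in $\Pic_{g-1}(X)$, and let $\chi$ be a non-trivial character. Locally $\chi(L-nP)=\ee^{iTu(P)}$, where $du=\mathrm{Re} \, \alpha$ for a holomorphic differential $\alpha$ of norm $1$, and where $T \gg n$ uniformly in $\chi$. These $\alpha$ form a compact set and have $2g-2$ zeros. So the integral of $|\nabla u|^{-1/g}$ is uniformly bounded. With $s=n^{-1/3}$ and the vector field $V=\nabla u/(|\nabla u|^2+s^2)$ we have
\[ \ee^{iTu}=\frac{1}{iT}V(\ee^{iTu})+\frac{s^2}{|\nabla u|^2+s^2} \, \ee^{iTu} \, . \]
Multiply by a Lipschitz function $F_0$ on $X$ and integrate the first term by parts. This gives
\[ \int_X\chi(L-nP)F_0(P) \, \mu(P) \ll \|F_0\|(T^{-1}s^{-2}+s^{1/g}) \ll \|F_0\|n^{-1/(3g)} \, . \]
Now replace $F$ by its Fej\'er mean of order $q$ in the first variable. This changes $F$ by $O(\|F\|q^{-1/2})$ and leaves $O(q^{2g})$ characters, with coefficients of norm $O(\|F\|)$. Taking for $q$ a small power of $n$ proves the lemma.
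\end{proof}

\begin{lemma} \label{points}
Put $\eta=n^{-c_0/11}$. If $F$ is Lipschitz on $Y$ and vanishes where $J<\eta$, then
\[ \frac{1}{N}\sum_iF(y_i)=\int_YF \, d\kappa+O(\|F\|\eta^2) \, . \]
\end{lemma}

\begin{proof}
We count zeros by the method of Kac and Rice. Fix a smooth $\beta \geq 0$ supported in $[0,1]$ with $\int_\cc\beta(|\zeta|) \, d^2\zeta=1$. Let $dS=\|dz\|^{-2}d^2z$ be the Arakelov area form, and consider
\[ \Sigma=n^2\int_XF \cdot J^2 \cdot \eta^{-6}\beta(\|\vartheta\|/\eta^3) \, dS \, , \]
the functions being evaluated at $(L-nP,P)$. In the notation of (\ref{rescaled}) we have $J=|f'+2f\phi_t|\ee^\phi\|dz\|$, and so $n^2J^2dS=|f'+2f\phi_t|^2\ee^{2\phi}d^2t$.

Where the integrand is non-zero, $|f| \ll \eta^3$ and $|f'| \gg \eta$. As $f''$ is bounded, there is then a zero $W_i$ with $J(y_i) \geq \eta/2$ at rescaled distance $O(\eta^2)$. Any zero with $J(y_i) \geq \eta/2$ has rescaled distance $\gg \eta$ from all other zeros. For a suitable constant $C$, the discs $|t| \leq C\eta^2$ about these zeros are therefore disjoint and cover the support of the integrand. Moreover $\zeta=\eta^{-3}\ee^{\phi(0)}f(t)$ maps each of them injectively onto a domain containing $|\zeta| \leq 2$.

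On such a disc $f'+2f\phi_t=f' \cdot (1+O(\eta^2))$, $\phi=\phi(0)+O(\eta^2)$ and $F=F(y_i)+O(\|F\|\eta^2)$. Changing the variable to $\zeta$, we see that the disc contributes $F(y_i)+O(\|F\|\eta^2)$ to $\Sigma$. At the remaining zeros $F(y_i)=0$. Hence
\[ \frac{1}{N}\sum_iF(y_i)=\frac{\Sigma}{N}+O(\|F\|\eta^2) \, . \]
But $\Sigma/N$ is an integral as in Lemma \ref{curve}, of a function independent of $L$ and of norm $O(\|F\|\eta^{-9})$. So up to $O(\|F\|\eta^2)$ the left hand side does not depend on $L$. Its mean value is given by (\ref{average}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp}]
Below, $c_1>0$ is a sufficiently small constant. Some negative power of $\|\vartheta\|$ is integrable on $\Pic_{g-1}(X)$. Applying Lemma \ref{curve} to a Lipschitz cut-off function, we find that the set where $u_L<\log\eta$ has measure at most a negative power of $n$. By Lemma \ref{local} and the Cauchy-Schwarz inequality, the integral of $|u_L|$ over this set is $O(n^{-c_1})$. Applying Lemma \ref{curve} to $\log\max(\|\vartheta\|,\eta)$ then gives
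\[ I(L)=H+O(n^{-c_1}) \, . \]

Let $\sigma=\min(1,\max(0,J/\eta-1))$. Both $\sigma$ and $\sigma\log J$ have norm $O(\eta^{-1}\log n)$. Since a negative power of $J$ is $\kappa$-integrable, Lemma \ref{points} gives
\[ \frac{1}{N}\sum_i\sigma(y_i)=1+O(n^{-c_1}) \, , \quad \frac{1}{N}\sum_i(\sigma\log J)(y_i)=\int_Y\log J \, d\kappa+O(n^{-c_1}) \, . \]
Put $e_i=\sum_{j \neq i}\log\max(G(W_i,W_j),\tau)$. If $\sigma(y_i)>0$, then $G(W_i,W_j) \gg \eta/n$ for all $j \neq i$. No truncation occurs in that case, and $e_i$ is given by (\ref{onepoint}). Using (\ref{constant}) we obtain
\[ \frac{1}{N}\sum_i\sigma(y_i)e_i=\log n+\frac{\varphi(X)}{2g}+O(n^{-c_1}\log n) \, . \]
By Lemma \ref{local} the remaining sum $\frac{1}{N}\sum(1-\sigma(y_i))e_i$ is $O(n^{-c_1}\log n \cdot \log(1/\tau))$. This proves the first statement with $c=c_1/3$. The second follows, since $\max\psi$ lies between the mean value of $\psi$ and $\max\psi_\tau$.
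\end{proof}

\section{Weierstrass points of high order}

We return to $L=\omega^{\otimes m}$, with $m \geq 2$ and $n=(2m-1)(g-1)$. When its Weierstrass points are simple, $N\psi(\omega^{\otimes m})$ is the logarithm of the product in Theorem \ref{main}.

\begin{theorem} \label{almostall}
Let $g \geq 3$.

(i) For all $X$ outside a subset of $\mm_g(\cc)$ of Lebesgue measure zero there is $c>0$ such that
\[ \psi(\omega^{\otimes m})=\log n+\frac{\varphi(X)}{2g}+O(n^{-c}) \qquad (m \to \infty) \, . \]

(ii) For all $X$ in a dense $G_\delta$-subset of $\mm_g(\cc)$, the Weierstrass points of every order are simple, and yet $\liminf_m\psi(\omega^{\otimes m})=-\infty$.
\end{theorem}

A curve with $\Phi_{g,1}(X) \neq 0$ has no point $P$ with $K \sim (2g-2)P$, since such a point has weight at least $g-1$. So it suffices to work over a small ball $B$ in Teichm\"uller space whose closure contains no curve with such a point. All objects below are defined over a neighbourhood of this closure, and implied constants may depend on $B$.

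Let $\xx \to B$ be the universal curve, and choose a theta characteristic $\Delta$ on it. Taking $\Delta$ as origin and using the period lattices, we identify all $\Pic_{g-1}(X)$ with $\TT=\rr^{2g}/\zz^{2g}$. Let $\gamma:\xx \to \TT$ send $(X,P)$ to the point given by the class $K-(g-1)P$. Then $mK-nP$ corresponds to $(2m-1)\gamma(X,P)$. The following is a case of Veech's theorem on the holonomy of flat surfaces \cite{ve}. We include the argument.

\begin{lemma} \label{submersion}
The map $\gamma$ is a submersion.
\end{lemma}

\begin{proof}
The point $2\gamma(X,P)$ is the holonomy of the flat unitary connection on $\omega(-(2g-2)P)$. The non-zero local flat sections $\sigma$ are differentials with divisor $(2g-2)P$, and their ratios are constant transition functions for this bundle. A tangent vector at $(X,P)$ is the class of a cocycle $v$ with values in $T_X(-P)$. Regluing $X$ by $v$ changes the logarithms of the transition functions, to first order, by $\pm d(v\sigma)/\sigma$. So up to sign the derivative of $2\gamma$ is
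\[ H^1(T_X(-P)) \to H^1(O_X) \, , \qquad v \mapsto d(v\sigma)/\sigma \, . \]
Its transpose sends $\alpha \in H^0(\omega)$ to $-\sigma \, d(\alpha/\sigma)$. A non-zero $\alpha$ in the kernel would have divisor $(2g-2)P$, which we have excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almostall}]
Let $Z \subset \xx \times \TT$ be the set of pairs $(P,D)$ with $\|\vartheta\|(D)=J(D,P)=0$. By Riemann's description of the singularities and tangent hyperplanes of $\Theta$, this means that $D-P$ or $K-D-P$ is effective. Using a $C^\infty$ trivialisation of $\xx$ we can therefore write
\[ Z=\{(x,\Gamma(x,q)) : x \in \xx, \ q \in \Sigma\} \, , \]
where $\Gamma$ is smooth and $\Sigma$ is a compact manifold of real dimension $2g-4$, namely two copies of $X^{g-2}$.

By Lemma \ref{submersion} we can cover $\xx$ by finitely many boxes with coordinates $x=(x',x'')$, where $x' \in \rr^{2g}$ lifts $\gamma(x)$. For fixed $x''$ and $q$ consider a lift to $\rr^{2g}$ of
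\begin{equation} \label{expanding}
x' \mapsto (2m-1)x'-\Gamma(x',x'',q) \, .
\end{equation}
The second term has bounded derivative. So for large $m$ this map is injective, its Jacobian is $\gg m^{2g}$, and its image has diameter $O(m)$ and contains a ball of radius $\gg m$. The set of $x'$ mapped within distance $s<1$ of $\zz^{2g}$ thus has volume $O(s^{2g})$. Let $T_m(s)$ be the set of $x$ such that $(x,(2m-1)\gamma(x))$ lies within distance $s$ of $Z$. Letting $q$ run through an $s$-net in $\Sigma$, we find that $T_m(s)$ has volume $O(s^4)$.

Suppose now that $G(W_i,W_j) \leq m^{-a}$ for two Weierstrass points of order $m$ on $X$, with $i \neq j$ and $a \geq 3$. Then $f$ in (\ref{rescaled}) has two zeros at distance $O(m^{1-a})$, so $J(y_i)=O(m^{1-a})$. Apply {\L}ojasiewicz's inequality to the two holomorphic functions that locally define $Z$, namely $\vartheta$ and its derivative along the curve. If $a$ is large enough in terms of $B$, it shows that $(X,W_i) \in T_m(m^{-2})$ for large $m$. A disc of radius $\gg m^{-3}$ about $W_i$ in $X$ then lies in $T_m(2m^{-2})$. By Fubini's theorem the set of such $X$ has volume $O(m^{-8}/m^{-6})=O(m^{-2})$.

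By the Borel-Cantelli lemma, for almost every $X$ and all large $m$ we have $G(W_i,W_j)>m^{-a}$ whenever $i \neq j$. Then $\psi=\psi_\tau$ for $\tau=m^{-a}$, and (i) follows from Theorem \ref{asymp}.

For (ii), take a box lying over $B$. For large $m$ the image of (\ref{expanding}) meets $\zz^{2g}$, so $B$ contains a curve with a multiple Weierstrass point of order $m$. The function $X \mapsto \psi(\omega^{\otimes m})$ is continuous with values in $[-\infty,\infty)$. Hence for each $m_0$, the set of $X$ with $\psi(\omega^{\otimes m})<-m$ for some $m \geq m_0$ is open and dense. By Theorem \ref{Phi} the same holds for each of the sets $\Phi_{g,m} \neq 0$. Baire's theorem finishes the proof.
\end{proof}

\begin{remark}
The proof of (i) does not decide whether a given curve is exceptional. In particular we do not know whether (i) holds for every curve over a number field whose Weierstrass points of large order are simple.
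\end{remark}

\begin{thebibliography}{99}

\bibitem{ar} S. Arakelov, \emph{An intersection theory for divisors on an arithmetic surface}, Math. USSR Izv. 8 (1974).

\bibitem{ba} M. Baker, \emph{Specialization of linear systems from curves to graphs}, with an appendix by B. Conrad, Algebra Number Theory 2 (2008).

\bibitem{bo} J.-B. Bost, \emph{Fonctions de Green-Arakelov, fonctions th\^eta et courbes de genre 2}, C. R. Acad. Sci. Paris 305 (1987).

\bibitem{bu} J.-F. Burnol, \emph{Weierstrass points on arithmetic surfaces}, Invent. Math. 107 (1992).

\bibitem{ch} M. Cornalba and J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).

\bibitem{cu} F. Cukierman, \emph{Families of Weierstrass points}, Duke Math. J. 58 (1989).

\bibitem{cf} F. Cukierman and L.-Y. Fong, \emph{On higher Weierstrass points}, Duke Math. J. 62 (1991).

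\bibitem{de} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. 67 (1987).

\bibitem{di} S. Diaz, \emph{Tangent spaces in moduli via deformations with applications to Weierstrass points}, Duke Math. J. 51 (1984).

\bibitem{fa} G. Faltings, \emph{Calculus on arithmetic surfaces}, Ann. of Math. 119 (1984).

\bibitem{djinv} R. de Jong, \emph{Arakelov invariants of Riemann surfaces}, Doc. Math. 10 (2005).

\bibitem{dj} R. de Jong, \emph{Explicit Mumford isomorphism for hyperelliptic curves}, arXiv:math/0408382.

\bibitem{djspecial} R. de Jong, \emph{Special values of canonical Green's functions}, arXiv:1207.2949.

\bibitem{ka} N. Kawazumi, \emph{Johnson's homomorphisms and the Arakelov-Green function}, arXiv:0801.4218.

\bibitem{lax} R. F. Lax, \emph{Normal higher Weierstrass points}, Tsukuba J. Math. 13 (1989).

\bibitem{mb} L. Moret-Bailly, \emph{La formule de Noether pour les surfaces arithm\'etiques}, Invent. Math. 98 (1989).

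\bibitem{mu} D. Mumford, \emph{Stability of projective varieties}, Enseign. Math. 23 (1977).

\bibitem{ne} A. Neeman, \emph{The distribution of Weierstrass points on a compact Riemann surface}, Ann. of Math. 120 (1984).

\bibitem{nep} A. Neeman, \emph{Weierstrass points in characteristic $p$}, Invent. Math. 75 (1984).

\bibitem{sa} G. Salmon, \emph{A treatise on the higher plane curves}, third edition, Dublin, 1879.

\bibitem{ve} W. Veech, \emph{Flat surfaces}, Amer. J. Math. 115 (1993).

\bibitem{we} R. Wentworth, \emph{The asymptotics of the Arakelov-Green's function and Faltings' delta invariant}, Comm. Math. Phys. 137 (1991).

\bibitem{wi} R. Wilms, \emph{New explicit formulas for Faltings' delta-invariant}, Invent. Math. 209 (2017).

\bibitem{zh} S.-W. Zhang, \emph{Gross-Schoen cycles and dualising sheaves}, Invent. Math. 179 (2010).

\end{thebibliography}

\end{document}
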